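\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Cartier--Gabriel--Kostant theorem for\\ dendriform Hopf algebras and brace algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\triangleleft}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chapoton and Ronco identifies connected dendriform bialgebras with brace algebras. We remove the connectedness hypothesis. For a Hopf algebra $H$ over any field, we define $H$-brace algebras and show that they are equivalent to the dendriform bialgebras which contain $H$ and whose coradical lies in $H$. Every dendriform Hopf algebra is of this kind, and $H=\kk$ is the connected case. We also show that a dendriform Hopf algebra is determined by its coradical, its primitive elements and the operations relating them.
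\end{abstract}

\noindent AMS classification 2020: 16T05, 16T15, 17A30, 18M70

\noindent Keywords: dendriform algebra, brace algebra, coradical, Hopf module

\section*{Introduction}

This article deals with dendriform bialgebras that need not be connected. The classical theorem of Cartier, Milnor, Moore and Quillen has a complement due to Cartier, Gabriel and Kostant (see \cite{cartier}): over an algebraically closed field of characteristic zero, a cocommutative Hopf algebra is recovered from its primitive elements and the action of its group-like elements. We prove a statement of this kind for the dendriform algebras of Loday \cite{dialgebras} and for brace algebras \cite{gv}. It holds over any field and for any coradical.

The connected case is due to Chapoton \cite{chapoton} and Ronco \cite{ronco}: the functor $\Prim$ is an equivalence from connected dendriform bialgebras to brace algebras. It was extended to cofree Hopf algebras by Loday and Ronco \cite{lr-cofree,lr-cha} and to tridendriform bialgebras by Burgunder and Ronco \cite{br}, and it is a model case in Loday's theory of triples of operads \cite{triples}. All these structure theorems assume that the coalgebra is connected, and we know of none for dendriform bialgebras that does not. The hypothesis excludes natural examples. The exponential polynomials $\sum c_{n,a}t^ne^{at}$ form a dendriform Hopf algebra, with $\Delta f=f(s+t)$ and $f\succ g=g\prec f=\int_0^t fg'$. It has the same primitive elements as its subalgebra $\mathbb{C}[t]$.

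Given a Hopf algebra $H$, we introduce \emph{$H$-brace algebras}. Such an algebra is a vector space $P$ with a cocycle $\pi:H\to P$ and operations
\[
 p\{h_0,p_1,h_1,\dots,p_n,h_n\}\in P\qquad(p,p_i\in P,\ h_i\in H).
\]
In terms of planar trees, the angles of a corolla now carry elements of $H$. We construct an enveloping dendriform Hopf algebra $\UU_H(P)$. The main result, Theorem~\ref{main}, says that $\UU_H$ and $\Prim$ are quasi-inverse equivalences between $H$-brace algebras and dendriform bialgebras that contain $H$ and have their coradical in $H$. It applies to every dendriform Hopf algebra, with $H$ the Hopf subalgebra generated by the coradical. For $H=\kk$ it is the theorem of Chapoton and Ronco, which we do not use. It may happen that the coradical generates the whole algebra, and Theorem~\ref{main} then gives no reduction. We therefore also prove, in Theorem~\ref{corad}, that the operations with all $h_i$ in the coradical already determine the algebra.

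The answer differs from the classical one. A pointed dendriform Hopf algebra with group $G$ and primitive space $P$ is the smash product of its connected part by $G$ only when $G$ is trivial or $\dim P=1$. Moreover, every Hopf algebra embeds in a dendriform Hopf algebra with the same coradical.

The method is to regard a dendriform Hopf algebra as a Hopf algebra with a differential calculus in which every linear differential equation has a unique solution with given initial value. Several ingredients come from elsewhere. The description of covariant calculi by Hopf modules and cocycles is due to Woronowicz \cite{woronowicz}; see also \cite{mt}. Products on cotensor coalgebras are built from the universal property of Nichols \cite{nichols}, as in the work of Fang and Rosso \cite{fr}. These authors describe the Hopf products on a given cotensor coalgebra, whereas here the coalgebra has to be determined, and it appears as a quotient. The relations defining this quotient are modelled on Chen's reduced bar construction \cite{chen}. In the commutative case our words are algebraic counterparts of Hain's iterated integrals with coefficients \cite{hain} and of Miller's exponential iterated integrals \cite{miller}.

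\medskip

The article is arranged as follows. Section 1 recalls the definitions and translates dendriform structures into cocycles. Section 2 introduces $H$-brace algebras. Section 3 contains the lemmas on differential equations. Section 4 makes the primitive elements into an $H$-brace algebra, and Section 5 constructs the enveloping algebra. The two theorems are proved in Section 6. Section 7 gives consequences, and shows that the antipode is needed.

\section{Recollections on dendriform bialgebras}

We fix the notation, list the classical facts to be used, and restate the axioms in a convenient form.

\subsection{Coalgebras}

We work over an arbitrary field $\kk$ and use Sweedler's notation. The kernel of the counit of $C$ is $C^+$, and $C_0\subset C_1\subset\cdots$ is the coradical filtration, which is an exhaustive coalgebra filtration. A Hopf subalgebra of a bialgebra is a sub-bialgebra that has an antipode. We use the following results from \cite{montgomery}.
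\begin{itemize}
\item[(F1)] The first term of an exhaustive coalgebra filtration contains the coradical (Lemma 5.3.4).
\item[(F2)] A linear map from a coalgebra to an algebra is invertible for convolution if its restriction to the coradical is (Takeuchi; Lemma 5.2.10). Thus a bialgebra whose coradical lies in a Hopf subalgebra has an antipode.
\item[(F3)] A coalgebra map defined on $C$ is injective if it is injective on $C_1$ (Heyneman--Radford; Theorem 5.3.1).
\item[(F4)] Let $V$ be a left Hopf module over a Hopf algebra $W$, with coinvariants $P$. The action $W\otimes P\to V$ is bijective, with inverse $v\mapsto v_{(-2)}\otimes S(v_{(-1)})v_{(0)}$ (Theorem 1.9.4, with sides exchanged).
\end{itemize}

\subsection{Dendriform bialgebras and cocycles}

Let $W$ be a bialgebra. Put $dx=x-\eps(x)1$. The space $W^+$ is a left comodule for $\rho(v)=\Delta v-v\otimes1=v_{(-1)}\otimes v_{(0)}$. One has $\rho(dx)=x_{(1)}\otimes dx_{(2)}$, and the coinvariants form the space $\Prim W$.

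\begin{defi}
A \emph{dendriform bialgebra} is a bialgebra $W$ with a $W$-bimodule structure $x\succ v\prec y$ on $W^+$ such that
\begin{align}
 d(xy)&=x\succ dy+dx\prec y,\label{leibniz}\\
 \rho(x\succ v\prec y)&=x_{(1)}v_{(-1)}y_{(1)}\otimes x_{(2)}\succ v_{(0)}\prec y_{(2)}.\label{hopfmod}
\end{align}
It is a \emph{dendriform Hopf algebra} if it has an antipode. Morphisms are bialgebra maps that preserve $\prec$ and $\succ$.
\end{defi}

This is the notion of \cite[\S3.1]{chapoton}. Indeed, \eqref{leibniz} says that the product of $W^+$ is the sum of $\prec$ and $\succ$, the bimodule axioms are then the three dendriform relations, and \eqref{hopfmod} combines the two compatibilities with $\Delta$.

Whenever a coalgebra $X$ comes with a linear map $\pi:X\to P$, we write
\[
 Dx=x_{(1)}\otimes\pi(x_{(2)})\in X\otimes P .
\]
A \emph{cocycle} on a bialgebra $W$ is a right $W$-module $(P,\lt)$ with a linear map $\pi:W\to P$ such that
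\begin{equation}\label{cocycle}
 \pi(xy)=\pi(x)\lt y+\eps(x)\pi(y).
\end{equation}
This forces $\pi(1)=0$. Make $W\otimes P$ a bimodule by $x(w\otimes p)y=xwy_{(1)}\otimes p\lt y_{(2)}$. Then \eqref{cocycle} gives $D(xy)=(Dx)y+x(Dy)$. We call the cocycle \emph{exact} if $D:W^+\to W\otimes P$ is bijective.

\begin{prop}\label{exact}
\begin{enumerate}
\item[(a)] An exact cocycle makes $W$ a dendriform bialgebra, by transport of the bimodule structure along $D$. The map $\pi$ restricts to a bijection $\Prim W\to P$, by which we identify these spaces.
\item[(b)] If $W$ has an antipode, every dendriform structure comes from a unique exact cocycle, given on $P=\Prim W$ by
\begin{equation}\label{canonical}
 \pi(x)=S(x_{(1)})\succ dx_{(2)},\qquad p\lt x=S(x_{(1)})\succ p\prec x_{(2)}.
\end{equation}
\item[(c)] A bialgebra map $F$ between dendriform Hopf algebras is dendriform if and only if there is a linear map $\varphi$ between the primitive spaces with $\varphi\pi=\pi F$ and $\varphi(p\lt x)=\varphi(p)\lt F(x)$. In that case $\varphi$ is the restriction of $F$.
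\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $D$ carries $\rho$ to the coaction $\Delta\otimes\id$ of $W\otimes P$, for which \eqref{hopfmod} is clear and the coinvariants are $1\otimes P$. The Leibniz rule for $D$ is \eqref{leibniz}.

(b) By \eqref{hopfmod}, $W^+$ is a left Hopf module. By (F4), the map $e(v)=S(v_{(-1)})\succ v_{(0)}$ projects $W^+$ onto $P$, and $x\otimes p\mapsto x\succ p$ is bijective with inverse the map $D$ attached to $\pi=e\circ d$. From \eqref{hopfmod} we get
\[
 e(x\succ v)=\eps(x)e(v),\qquad e(v\prec y)=S(y_{(1)})\succ e(v)\prec y_{(2)} .
\]
Hence $\lt$ is a right action on $P$, and applying $e$ to \eqref{leibniz} gives \eqref{cocycle}. Since $p\prec y=y_{(1)}\succ(p\lt y_{(2)})$, the map $D$ is a bimodule isomorphism. Conversely, for any exact cocycle, $D$ sends the right-hand sides in \eqref{canonical} to $1\otimes\pi(x)$ and $1\otimes p\lt x$. This proves uniqueness.

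(c) Necessity follows from \eqref{canonical}. For sufficiency, note that $DF=(F\otimes\varphi)D$ and that $F\otimes\varphi$ respects the bimodule structures.
\end{proof}

\section{Brace algebras over a Hopf algebra}

We first describe the words on which the braces are evaluated, then give the axioms and some examples.

\subsection{Words}

Let $C$ be a coalgebra and $\pi:C\to P$ a linear map. Put
\[
 T=T_C(P)=\bigoplus_{n\ge0}C\otimes(P\otimes C)^{\otimes n}.
\]
Its pure tensors are written as words $c_0|p_1|c_1|\cdots|p_n|c_n$, of length $n$, and $x|p|y$ denotes a concatenation. The coproduct of a word is the sum, over $i$, of the results of cutting it by applying $\Delta$ to $c_i$. In this way $T$ is a graded coalgebra with $C$ in degree zero, and
\begin{equation}\label{cut}
 \Delta(x|p|y)=x_{(1)}\otimes x_{(2)}|p|y+x|p|y_{(1)}\otimes y_{(2)},\qquad \eps(x|p|y)=0 .
\end{equation}
We extend $\pi$ to $T$ by $\pi(x|p|y)=\eps(x)\eps(y)p$.

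Let $\pr:T\to C$ be the projection, which is a coalgebra map, and let $\lambda=\pi-\pi\pr$. Let $Y$ be a graded coalgebra, $f:Y\to C$ a coalgebra map, and $\mu:Y\to P$ a linear map vanishing in degree zero. The finite sum
\begin{equation}\label{univ}
 F(y)=\sum_{n\ge0}f(y_{(1)})|\mu(y_{(2)})|f(y_{(3)})|\cdots|\mu(y_{(2n)})|f(y_{(2n+1)})
\end{equation}
defines a coalgebra map $Y\to T$ with $\pr F=f$ and $\lambda F=\mu$. For $Y=T$, $f=\pr$ and $\mu=\lambda$ it is the identity. It follows that any coalgebra map $F$ with values in $T$ is determined by $\pr F$ and $\pi F$.

Define $\partial:T\otimes T\to T$ by
\[
 \partial(x\otimes y)=x_{(1)}|\pi(x_{(2)})|y-x|\pi(y_{(1)})|y_{(2)}+\eps(x)y-\eps(y)x ,
\]
and let $J$ be its image.

\begin{lemm}\label{partial}
One has $\eps\partial=0$, $\pi\partial=0$ and
\begin{gather}
 \Delta\partial(x\otimes y)=x_{(1)}\otimes\partial(x_{(2)}\otimes y)+\partial(x\otimes y_{(1)})\otimes y_{(2)},\label{coder}\\
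 \partial(x\otimes y)|p|z=\partial(x\otimes y|p|z),\qquad z|p|\partial(x\otimes y)=\partial(z|p|x\otimes y).\label{insert}
\end{gather}
\end{lemm}

\begin{proof}
The first two identities are immediate. By \eqref{cut}, each of the first two terms of $\partial$ satisfies \eqref{coder} separately. The last two terms contribute $\eps(x)\Delta y-\eps(y)\Delta x$ to both sides. For $w=y|p|z$ we have $\eps(w)=0$ and
\[
 \pi(w_{(1)})\otimes w_{(2)}=\pi(y_{(1)})\otimes y_{(2)}|p|z+\eps(y)\,p\otimes z .
\]
Substituting this in $\partial(x\otimes w)$ gives the first identity of \eqref{insert}. The second is symmetric.
\end{proof}

Consequently $T/J$ is a coalgebra, and both $\pi$ and the concatenation descend to it.

\subsection{Definition}

Let $H$ be a Hopf algebra. Consider a vector space $P$ with linear maps $\pi:H\to P$ and $\lt:P\otimes T_H(P)\to P$. We also write $p\{h_0,p_1,\dots,p_n,h_n\}$ for $p\lt(h_0|p_1|\cdots|p_n|h_n)$. The first axiom is
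\begin{itemize}
\item[(B1)] $p\lt1=p$, and $\pi(hk)=\pi(h)\lt k+\eps(h)\pi(k)$ for $h,k\in H$.
\end{itemize}
It implies that the map
\[
 \mu(x\otimes y)=\pi(x)\lt y+\eps(x)\pi(y)-\pi\big(\pr(x)\pr(y)\big)
\]
vanishes on $H\otimes H$. Formula \eqref{univ} therefore defines a coalgebra map $*:T\otimes T\to T$. It extends the product of $H$ and is characterized by
\begin{equation}\label{star}
 \pr(x*y)=\pr(x)\pr(y),\qquad \pi(x*y)=\pi(x)\lt y+\eps(x)\pi(y).
\end{equation}

\begin{defi}
An \emph{$H$-brace algebra} is a triple $(P,\pi,\lt)$ satisfying (B1) and
\begin{itemize}
\item[(B2)] $(p\lt x)\lt y=p\lt(x*y)$ for $x,y\in T$;
\item[(B3)] $p\lt\partial(x\otimes y)=0$ for $x,y\in T$;
\item[(B4)] if $h\in H$ and $h_{(1)}\otimes\pi(h_{(2)})=0$, then $h\in\kk1$.
\end{itemize}
A morphism from an $H$-brace algebra $P$ to an $H'$-brace algebra $P'$ is a pair $(f,\varphi)$ of a Hopf algebra map $f:H\to H'$ and a linear map $\varphi:P\to P'$ such that $\varphi\pi=\pi f$ and $\varphi(p\lt x)=\varphi(p)\lt T(f,\varphi)(x)$. Here $T(f,\varphi)$ applies $f$ and $\varphi$ letter by letter.
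\end{defi}

\subsection{Examples}\label{examples}

\emph{The case $H=\kk$.} Here $T$ is the tensor coalgebra, $\pi(1)=0$ and $\partial=0$, so (B3) and (B4) are empty. Formula \eqref{univ} becomes
\[
 (p_1\cdots p_m)*y=\sum y_{(1)}\,(p_1\lt y_{(2)})\,y_{(3)}\cdots(p_m\lt y_{(2m)})\,y_{(2m+1)},
\]
with concatenation on the right. Thus (B2) is the usual brace relation, and $\kk$-brace algebras are brace algebras.

\medskip
\emph{The case of a group algebra $H=\kk G$.} The maps $p\mapsto p\{g\}+\pi(g)$ form a right action of $G$ on $P$ by affine transformations, and (B4) says that the origin has trivial stabilizer. By \eqref{insert}, axiom (B3) is the rule for divided differences:
\[
 p\{\dots,g,\pi(g)-\pi(h),h,\dots\}=p\{\dots,g,\dots\}-p\{\dots,h,\dots\}.
\]
The product of $g_0|p_1|\cdots|g_m$ and $h_0|q_1|\cdots|h_n$ is a sum over lattice paths from $(0,0)$ to $(m,n)$. A point $(i,j)$ of the path gives the letter $g_ih_j$, and the allowed steps give the letters
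\[
 \begin{array}{lll}
 (i,j)\to(i+1,l),& l\ge j:& p_{i+1}\{h_j,q_{j+1},\dots,h_l\},\\[2pt]
 (i,j)\to(i,l),& l>j:& \pi(g_i)\{h_j,q_{j+1},\dots,h_l\}+\delta_{l,j+1}\,q_l .
 \end{array}
\]

\medskip
\emph{Trivial braces.} The rule $p\lt x=\eps(x)p$ defines an $H$-brace algebra exactly when $\pi(hk)=\pi(h)\eps(k)+\eps(h)\pi(k)$ and (B4) holds. For $H=\kk G$, this means that $\pi$ embeds $G$ in the additive group of $P$.

\medskip
\emph{The regular example.} For any $H$, take $P=H$ and $\pi(h)=h-\eps(h)1$. For $x\in T$ put $\chi(x)=\eps(x)1+\pi(x)\in H$, and set $p\lt x=p\,\chi(x)$. Then (B1) is clear, and \eqref{star} gives $\chi(x*y)=\chi(x)\chi(y)$, hence (B2). Lemma~\ref{partial} gives (B3), and applying $\eps\otimes\id$ gives (B4). This is a variant of the quasi-shuffle construction of \cite{nr}.

\section{Linear differential equations}

This section contains a uniqueness principle for coalgebra maps, and an algebraic form of the method of variation of constants.

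\subsection{Uniqueness}

Let $X$ be a coalgebra and $\pi:X\to P$ a linear map. By a \emph{Duhamel map} we mean a linear map $X\otimes P\otimes X\to X$, written $[x,p,y]$, such that
\begin{equation}\label{duhamel}
 [x_{(1)},\pi(x_{(2)}),y]-[x,\pi(y_{(1)}),y_{(2)}]=\eps(y)x-\eps(x)y .
\end{equation}
The concatenation of $T/J$ is an example. On exponential polynomials, with $\pi(f)=f'(0)$, the convolution $\int_0^tf(s)g(t-s)\,ds$ is another.

\begin{lemm}\label{unique}
Suppose that $X$ has a Duhamel map, and let $F:Y\to X$ be a coalgebra map.
\begin{enumerate}
\item[(a)] If $z:Y\to X$ is linear, $\eps z=0$ and $Dz(y)=z(y_{(1)})\otimes\pi F(y_{(2)})$, then $z=0$.
\item[(b)] If $F':Y\to X$ is a coalgebra map and $\pi F'=\pi F$, then $F'=F$.
\end{enumerate}
\end{lemm}

\begin{proof}
Evaluate \eqref{duhamel} on $z(y_{(1)})\otimes F(y_{(2)})$. Both brackets on the left equal $[z(y_{(1)}),\pi F(y_{(2)}),F(y_{(3)})]$, and the right-hand side is $z(y)$. This proves (a). For (b), take $z=F'-F$.
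\end{proof}

\subsection{Variation of constants}

Let $H$ be a Hopf algebra with a cocycle $(P,\pi)$. If $E$ is a right $H$-module, so is $E\otimes P$, by $(e\otimes p)h=eh_{(1)}\otimes p\lt h_{(2)}$. A \emph{differential module} is a right $H$-module $E$ with linear maps $\eps:E\to\kk$ and $D:E\to E\otimes P$ such that
\[
 \eps(eh)=\eps(e)\eps(h),\qquad D(eh)=(De)h+eh_{(1)}\otimes\pi(h_{(2)}).
\]
It is \emph{exact} if $(\eps,D):E\to\kk\oplus(E\otimes P)$ is bijective. In that case let $1_E$ be the element with $\eps(1_E)=1$ and $D1_E=0$, and let $I:E\otimes P\to E$ be the map with $\eps I=0$ and $DI=\id$. For $\omega\in E\otimes P$ and $h\in H$, put
\[
 [\omega,h]=I\big(\omega S(h_{(1)})\big)\,h_{(2)} .
\]

\begin{lemm}\label{variation}
Let $E$ be an exact differential module.
\begin{enumerate}
\item[(a)] One has $\eps[\omega,h]=0$ and $D[\omega,h]=\eps(h)\omega+[\omega,h_{(1)}]\otimes\pi(h_{(2)})$.
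\item[(b)] If $y:H\to E$ is linear, $\eps y=0$ and $Dy(h)=y(h_{(1)})\otimes\pi(h_{(2)})$, then $y=0$.
\item[(c)] One has $[De,h]-[e\otimes\pi(h_{(1)}),h_{(2)}]=\eps(h)e-\eps(e)1_Eh$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows from the rules for $\eps(eh)$ and $D(eh)$.

For (b), put $z(h)=y(h_{(1)})S(h_{(2)})$, so that $y(h)=z(h_{(1)})h_{(2)}$. Then
\[
 Dy(h)=\big(Dz(h_{(1)})\big)h_{(2)}+y(h_{(1)})\otimes\pi(h_{(2)}),
\]
so $(Dz(h_{(1)}))h_{(2)}=0$ for all $h$. Hence $Dz(h)=(Dz(h_{(1)}))h_{(2)}S(h_{(3)})=0$. Since also $\eps z=0$, exactness gives $z=0$, and so $y=0$.

For (c), fix $e$ and let $y(h)$ be the left-hand side minus the right-hand side. Then $\eps y=0$, and (a) gives
\begin{multline*}
 Dy(h)=[De,h_{(1)}]\otimes\pi(h_{(2)})-[e\otimes\pi(h_{(1)}),h_{(2)}]\otimes\pi(h_{(3)})\\
 -e\otimes\pi(h)+\eps(e)1_Eh_{(1)}\otimes\pi(h_{(2)}).
\end{multline*}
This is $y(h_{(1)})\otimes\pi(h_{(2)})$, so (b) applies.
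\end{proof}

\begin{lemm}\label{eval}
Let $E$ be an exact differential module and $C$ a subcoalgebra of $H$. Define $\Phi_E:T_C(P)\to E$ by
\[
 \Phi_E(c)=1_Ec,\qquad \Phi_E(x|p|c)=[\Phi_E(x)\otimes p,c]\qquad(c\in C).
\]
Then $\eps\Phi_E=\eps$, $D\Phi_E=(\Phi_E\otimes\id)D$ and $\Phi_E(J)=0$.
\end{lemm}

\begin{proof}
The first two identities are clear on $C$. In $T$ one has $D(x|p|c)=\eps(c)\,x\otimes p+x|p|c_{(1)}\otimes\pi(c_{(2)})$, so on longer words they follow from Lemma~\ref{variation}(a). Lemma~\ref{variation}(c) with $e=\Phi_E(x)$ now says that $\Phi_E\partial(x\otimes c)=0$ for $c\in C$. By \eqref{insert} and induction on the length of $y$, we get $\Phi_E\partial(x\otimes y)=0$ for all $y$.
\end{proof}

\subsection{Adjoining antiderivatives}

Assume now that $D$ is injective on $H^+$. Choose a subspace $Q$ with $H\otimes P=D(H^+)\oplus Q$, and form the free right $H$-module
\[
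 E_Q=\bigoplus_{n\ge0}Q^{\otimes n}\otimes H .
\]
For $u\in Q^{\otimes n}$ with $n\ge1$, let $u^\flat$ be the same tensor viewed in $Q^{\otimes(n-1)}\otimes H\otimes P\subset E_Q\otimes P$. For $n=0$ put $u^\flat=0$. Let $\eps$ be the counit on the summand $H$ and zero on the others, and set
\[
 D(u\otimes h)=u^\flat h+u\otimes Dh .
\]

\begin{lemm}\label{model}
$E_Q$ is an exact differential module, and $h\mapsto 1_{E_Q}h$ is injective.
\end{lemm}

\begin{proof}
The rule for $D(eh)$ follows from the Leibniz rule in $H$. Write $\ker\eps=\bigoplus_{n\ge0} K_n$ and $E_Q\otimes P=\bigoplus_{n\ge0} L_n$, where
\[
 K_n=(Q^{\otimes n}\otimes H^+)\oplus(Q^{\otimes(n+1)}\otimes1),\qquad L_n=Q^{\otimes n}\otimes\big(D(H^+)\oplus Q\big).
\]
Then $D(K_n)\subset L_n\oplus L_{n-1}$, with $L_{-1}=0$. The component $K_n\to L_n$ is the direct sum of $\id\otimes D$ and $u\otimes1\mapsto u^\flat$, so it is bijective. By triangularity, $D:\ker\eps\to E_Q\otimes P$ is bijective. The unit of the summand $H$ is killed by $D$ and has counit $1$. Hence $E_Q$ is exact, and this unit is $1_{E_Q}$.
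\end{proof}

\section{Primitive elements of a dendriform Hopf algebra}

Let $W$ be a dendriform Hopf algebra, with its exact cocycle $(P,\pi)$, where $P=\Prim W$. We show that $P$ is a brace algebra over every Hopf subalgebra.

The algebra $W$ is an exact differential module over itself, with $I(x\otimes p)=x\succ p$. By Lemma~\ref{variation}(c),
\[
 [x,p,y]=[x\otimes p,y]=\big((x\succ p)\prec S(y_{(1)})\big)\,y_{(2)}
\]
is a Duhamel map. In particular Lemma~\ref{unique} applies to $W$.

\begin{prop}\label{phi}
For every subcoalgebra $C\subset W$, there is a unique coalgebra map $\Phi:T_C(P)\to W$ with $\pi\Phi=\pi$. It is the identity on $C$, it satisfies $\Phi(x|p|c)=[\Phi(x),p,c]$ for $c\in C$, and it vanishes on $J$.
\end{prop}

\begin{proof}
Uniqueness is Lemma~\ref{unique}(b). Let $\Phi$ be the map $\Phi_W$ of Lemma~\ref{eval}. Since $\pi=(\eps\otimes\id)D$, we have $\pi\Phi=\pi$. It remains to show that $\Phi$ preserves the coproduct. By \eqref{cut} and induction on the length, it is enough to prove that
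\[
 z(y)=\Delta[x,p,y]-x_{(1)}\otimes[x_{(2)},p,y]-[x,p,y_{(1)}]\otimes y_{(2)}
\]
vanishes, for fixed $x\in W$ and $p\in P$. We have $(\id\otimes\eps)z=0$. Apply $\id\otimes D$, using $(\id\otimes D)\Delta=(\Delta\otimes\id)D$ and Lemma~\ref{variation}(a). The two terms $\eps(y)\Delta x\otimes p$ cancel, and what remains is
\[
 (\id\otimes D)z(y)=z(y_{(1)})\otimes\pi(y_{(2)}).
\]
Lemma~\ref{variation}(b) gives $(\xi\otimes\id)z=0$ for every linear form $\xi$ on $W$. So $z=0$.
\end{proof}

\begin{prop}\label{prim}
Let $H$ be a Hopf subalgebra of $W$. The restriction of $\pi$ to $H$ and the operations $p\lt x=p\lt\Phi(x)$ make $P$ an $H$-brace algebra, and $\Phi(x*y)=\Phi(x)\Phi(y)$.

If $F:W\to W'$ is a morphism of dendriform Hopf algebras that sends $H$ into a Hopf subalgebra $H'$, then its restrictions $f$ to $H$ and $\varphi$ to $P$ form a morphism of brace algebras, and $F\Phi=\Phi'\,T(f,\varphi)$.
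\end{prop}

\begin{proof}
Axioms (B1) and (B4) hold because $\pi$ is an exact cocycle, and (B3) holds because $\Phi(J)=0$. The maps $x\otimes y\mapsto\Phi(x*y)$ and $x\otimes y\mapsto\Phi(x)\Phi(y)$ are coalgebra maps. By \eqref{star} and \eqref{cocycle} they have the same composite with $\pi$, so they are equal by Lemma~\ref{unique}. This gives (B2).

Likewise $F\Phi$ and $\Phi'\,T(f,\varphi)$ are coalgebra maps whose composite with $\pi$ is $\varphi\pi$, so they are equal. With Proposition~\ref{exact}(c), this shows that $(f,\varphi)$ is a morphism.
\end{proof}

For $H=\kk$ these are Ronco's braces. Indeed, $\Phi$ sends $p_1\cdots p_n$ to $(\cdots(p_1\succ p_2)\cdots)\succ p_n$. Applying $d$ to the antipode axiom gives $dS(x)=-\pi(x_{(1)})\prec S(x_{(2)})$, so the antipode of this element is $(-1)^np_1\prec(\cdots\prec p_n)$. Formula \eqref{canonical} then becomes the alternating sum used in \cite{ronco,chapoton}.

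\section{The enveloping dendriform algebra}

We now go in the opposite direction. For an $H$-brace algebra $P$, we put
\[
 \UU_H(P)=T_H(P)/J ,
\]
and write $q:T\to\UU_H(P)$ for the quotient map.

\begin{prop}\label{env}
The product $*$ descends to $U=\UU_H(P)$, and $(P,\pi)$ is an exact cocycle on $U$. This makes $U$ a dendriform Hopf algebra. It contains $H$ as a Hopf subalgebra, its coradical lies in $H$, and $\pi:\Prim U\to P$ is an isomorphism of $H$-brace algebras. The construction is functorial in $(H,P)$.
\end{prop}

\begin{proof}
\emph{$T$ is a bialgebra.} The coalgebra maps $(x*y)*z$ and $x*(y*z)$ have the same composite with $\pr$. By \eqref{star} and (B2), the composite of each with $\pi$ is
\[
 (\pi(x)\lt y)\lt z+\eps(x)\,\pi(y)\lt z+\eps(x)\eps(y)\,\pi(z).
\]
So they are equal. In the same way $1*x=x=x*1$, since $\pi(1)=0$ and $p\lt1=p$. Thus $T$ is a bialgebra, and $(P,\pi)$ is a cocycle on it.

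\emph{$J$ is an ideal.} By \eqref{star}, Lemma~\ref{partial} and (B3), the map $\pi$ vanishes on $J*T$ and on $T*J$. Fix $x\in T$, and define two maps $T\otimes T\to U$ by
\[
 z(y\otimes w)=q\big(\partial(x\otimes y)*w\big),\qquad F(y\otimes w)=q(y*w).
\]
Then $F$ is a coalgebra map and $\eps z=0$. By \eqref{coder},
\begin{multline*}
 Dz(y\otimes w)=q(x_{(1)}*w_{(1)})\otimes\pi\big(\partial(x_{(2)}\otimes y)*w_{(2)}\big)\\
 +z(y_{(1)}\otimes w_{(1)})\otimes\pi F(y_{(2)}\otimes w_{(2)}),
\end{multline*}
and the first term is zero. Concatenation is a Duhamel map on $U$, so $z=0$ by Lemma~\ref{unique}(a). Hence $J*T\subset J$. The same argument with $q(w*\partial(x\otimes y))$ and $q(w*y)$ gives $T*J\subset J$. So $U$ is a bialgebra, and the cocycle descends to it by (B3) and Lemma~\ref{partial}.

\emph{The cocycle is exact.} Put $I(x\otimes p)=x|p|1\in U^+$. Then $DI=\id$ by \eqref{cut}. The relation $\partial(x\otimes1)=0$, which holds in $U$, reads $IDx=x-\eps(x)1$. So $D:U^+\to U\otimes P$ is bijective, and $U$ is a dendriform bialgebra by Proposition~\ref{exact}(a).

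\emph{$H$ embeds in $U$.} The cocycle restricts to $H$, and (B4) allows us to form $E_Q$. By Lemmas \ref{eval} and \ref{model}, the map $\Phi_{E_Q}$ vanishes on $J$ and is injective on $H$. Therefore $H\cap J=0$. The length induces a coalgebra filtration of $U$ with first term $H$. By (F1) the coradical lies in $H$, and by (F2) the bialgebra $U$ has an antipode.

\emph{The braces are recovered.} Identify $\Prim U$ with $P$ through $\pi$. The map $q$ is a coalgebra map with $\pi q=\pi$, so it is the map $\Phi$ of Proposition~\ref{phi}. Hence the braces of Proposition~\ref{prim} are the given ones.

\emph{Functoriality.} Let $(f,\varphi)$ be a morphism. The coalgebra map $T(f,\varphi)$ commutes with $\partial$, and it commutes with $*$ because of the characterization \eqref{star}. The induced bialgebra map is dendriform by Proposition~\ref{exact}(c), and it restricts to $f$ and $\varphi$.
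\end{proof}

\section{An equivalence of categories}

It remains to show that a dendriform Hopf algebra is recovered from its primitive elements. We prove this for an arbitrary subcoalgebra containing the coradical, by writing down the inverse of $\Phi$.

\begin{prop}\label{recon}
Let $W$ be a dendriform Hopf algebra, $P=\Prim W$, and $C$ a subcoalgebra containing $W_0$. Then $\Phi$ induces an isomorphism of coalgebras $T_C(P)/J\to W$.
\end{prop}

\begin{proof}
Since $1\in C$, there is a linear projection $r:W\to C$ with $\eps r=\eps$. Define $\theta:W\to P\otimes C$ by
\[
 \theta(w)=\pi(w_{(1)})\otimes r(w_{(2)})-\pi\big(r(w)_{(1)}\big)\otimes r(w)_{(2)} .
\]
For $\tau=p\otimes c$, we abbreviate $x|p|c$ to $x|\tau$ and $[w,p,c]$ to $[w,\tau]$. The map $\theta$ vanishes on $C$. So for $w\in W_n$ the tensor $w_{(1)}\otimes\theta(w_{(2)})$ lies in $W_{n-1}\otimes P\otimes C$, with $W_{-1}=0$. We may therefore define a linear map $\Psi:W\to T$ recursively by
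\[
 \Psi(w)=r(w)+\Psi(w_{(1)})|\theta(w_{(2)}).
\]
Relation \eqref{duhamel}, evaluated on $w_{(1)}\otimes r(w_{(2)})$, gives
\[
 w=r(w)+[w_{(1)},\theta(w_{(2)})].
\]
Induction on the coradical filtration shows that $\Phi\Psi=\id$.

Now let $x\in T$. Since $\Phi$ is a coalgebra map with $\pi\Phi=\pi$, we have
\[
 \partial\big(x_{(1)}\otimes r\Phi(x_{(2)})\big)=x_{(1)}|\theta\Phi(x_{(2)})+r\Phi(x)-x .
\]
The map $\theta\Phi$ vanishes on words of length zero. So if $x$ has length $n$, only first factors of length less than $n$ occur in $x_{(1)}\otimes\theta\Phi(x_{(2)})$. By induction on $n$ and \eqref{insert},
\[
 x\equiv r\Phi(x)+\Psi\Phi(x_{(1)})|\theta\Phi(x_{(2)})=\Psi\Phi(x)\pmod J .
\]
Hence $\ker\Phi\subset J$. The reverse inclusion is part of Proposition~\ref{phi}.
\end{proof}

A \emph{dendriform pair} $(W,H)$ consists of a dendriform bialgebra $W$ and a Hopf subalgebra $H$ containing its coradical. A morphism $(W,H)\to(W',H')$ is a dendriform morphism that sends $H$ into $H'$. By (F2), the bialgebras $W$ that occur in a pair are exactly the dendriform Hopf algebras. The preceding propositions now yield the main result.

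\begin{theo}\label{main}
Over any field, the functors
\[
 (H,P)\longmapsto(\UU_H(P),H)\qquad\text{and}\qquad(W,H)\longmapsto(H,\Prim W)
\]
are quasi-inverse equivalences between the category of brace algebras over Hopf algebras and the category of dendriform pairs.

In particular, for a fixed Hopf algebra $H$ and morphisms that are the identity on $H$, the category of $H$-brace algebras is equivalent to the category of dendriform bialgebras that contain $H$ and have their coradical in $H$.
\end{theo}

\begin{proof}
The two functors are given by Propositions \ref{env} and \ref{prim}. Proposition~\ref{env} provides a natural isomorphism $\Prim\UU_H(P)\simeq P$. For a pair $(W,H)$, the map $\UU_H(\Prim W)\to W$ induced by $\Phi$ is a bialgebra map and is natural, by Proposition~\ref{prim}. It respects the cocycles, so it is dendriform by Proposition~\ref{exact}(c). It is bijective by Proposition~\ref{recon}. Both isomorphisms are the identity on $H$.
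\end{proof}

For deciding isomorphism, the coradical suffices even when it is not a subalgebra.

\begin{theo}\label{corad}
Let $W$ and $W'$ be dendriform Hopf algebras, with coradicals $C$, $C'$ and primitive spaces $P$, $P'$. Let $f:C\to C'$ be an isomorphism of coalgebras and $\varphi:P\to P'$ a linear isomorphism such that $\varphi\pi=\pi f$ and
\[
 \varphi\big(p\lt\Phi(x)\big)=\varphi(p)\lt\Phi'\big(T(f,\varphi)(x)\big)\qquad(p\in P,\ x\in T_C(P)).
\]
Then $f$ and $\varphi$ extend to a unique isomorphism of dendriform bialgebras $W\to W'$.
\end{theo}

\begin{proof}
By Proposition~\ref{recon}, $T(f,\varphi)$ induces a coalgebra isomorphism $F:W\to W'$. It extends $f$ and satisfies $\pi F=\varphi\pi$ and $\varphi(p\lt w)=\varphi(p)\lt F(w)$. By \eqref{cocycle}, the coalgebra maps $F(xy)$ and $F(x)F(y)$ have the same composite with $\pi$. Lemma~\ref{unique} shows that $F$ is multiplicative, hence unital since it is bijective. Proposition~\ref{exact}(c) shows that it is dendriform and extends $\varphi$. Uniqueness follows from the same proposition and Lemma~\ref{unique}.
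\end{proof}

\section{Consequences}

We give a basis theorem, make the pointed and symmetric cases explicit, and examine what happens without an antipode.

\subsection{A Poincar\'e--Birkhoff--Witt theorem}

\begin{coro}
Let $(W,H)$ be a dendriform pair, $P=\Prim W$, and $Q$ a complement of $D(H^+)$ in $H\otimes P$. Then $W\simeq\bigoplus_{n\ge0}Q^{\otimes n}\otimes H$ as right $H$-modules.
\end{coro}

\begin{proof}
Write $E=E_Q$. Define an $H$-linear map $\Theta:E\to W$ recursively: it is the inclusion on $H$, and $\Theta(u\otimes h)=I\big((\Theta\otimes\id)u^\flat\big)h$ for $u$ of positive degree. It commutes with $\eps$ and $D$, hence with $I$ and with the brackets. So $\Theta\Phi_E=\Phi$. In $E$ one has $u\otimes h=I(u^\flat)h=[u^\flat h_{(1)},h_{(2)}]$, so $\Phi_E$ is surjective by induction on the degree. It also vanishes on $J$. Since $\Phi$ induces a bijection $T/J\to W$, the map $\Theta$ is bijective.
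\end{proof}

\begin{coro}
Every Hopf algebra $H$ is a Hopf subalgebra of a dendriform Hopf algebra with the same coradical.
\end{coro}

\begin{proof}
Apply Proposition~\ref{env} to the regular example of \S\ref{examples}.
\end{proof}

\subsection{The pointed case}

The next statement is the direct counterpart of the Cartier--Gabriel--Kostant theorem. For Hopf structures on path coalgebras in general, see \cite{cr}.

\begin{coro}\label{pointed}
Pointed dendriform Hopf algebras are equivalent to pairs $(G,P)$, where $G$ is a group and $P$ is a $\kk G$-brace algebra. Let $W$ correspond to $(G,P)$.
\begin{enumerate}
\item[(a)] As a coalgebra, $W$ is the path coalgebra of the quiver with vertex set $G$ in which the arrows from $g$ to $h$ are indexed by a basis of $P/\kk(\pi(g)-\pi(h))$.
\item[(b)] Let $W^1$ be the largest connected subcoalgebra of $W$ containing $1$. The product $W^1\otimes\kk G\to W$ is bijective if and only if $G$ is trivial or $\dim P=1$.
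\end{enumerate}
\end{coro}

\begin{proof}
The coradical of a pointed Hopf algebra is a group algebra, and morphisms preserve group-like elements. So the equivalence is a case of Theorem~\ref{main}.

(a) Choose a complement $P_{g,h}$ of $\kk(\pi(g)-\pi(h))$ in $P$. The words $g_0|p_1|\cdots|g_n$ with $p_i\in P_{g_{i-1},g_i}$ span a subcoalgebra $T'$ of $T$, which is the stated path coalgebra. Modulo $J$, a factor $g|\pi(g)-\pi(h)|h$ may be replaced by $g-h$. So $T=T'+J$ by induction on the length, and $\Phi(T')=W$.

By (F3), it is enough to check injectivity on combinations of paths of length at most one. Let $w_{g,h}=\Phi(g|p_{g,h}|h)$ with $p_{g,h}\in P_{g,h}$, and suppose that $\sum w_{g,h}\in\kk G$. We have $\Delta w_{g,h}=g\otimes w_{g,h}+w_{g,h}\otimes h$, so the classes of these elements lie in distinct components of the $\kk G$-bicomodule $W_1/W_0$. Hence each $w_{g,h}$ lies in $\kk G$, and is therefore a multiple of $g-h$. Applying $\pi$ gives $p_{g,h}\in\kk(\pi(g)-\pi(h))$, so $p_{g,h}=0$. As $\Phi$ is injective on $\kk G$, this proves (a).

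(b) Right multiplication by $g$ is a coalgebra automorphism. So $W^1g$ is the largest subcoalgebra with coradical $\kk g$, which is the span of the paths that stay at $g$. The direct sum of these spaces is $W$ exactly when no arrow joins two distinct vertices. Since $\pi$ is injective on $G$ by (B4), this is the stated condition.
\end{proof}

\subsection{The case of trivial braces}

A dendriform algebra is \emph{symmetric}, or Zinbiel, if $x\prec y=y\succ x$.

\begin{coro}
The algebra $\UU_H(P)$ is symmetric if and only if the braces of $P$ are trivial. In particular, pointed symmetric dendriform Hopf algebras are equivalent to pairs formed by a vector space $P$ and an additive subgroup $G\subset P$.
\end{coro}

\begin{proof}
If the algebra is symmetric, \eqref{canonical} gives $p\lt x=\eps(x)p$. Conversely, if the braces are trivial, then $\pi(xy)=\pi(yx)$. Lemma~\ref{unique} gives $xy=yx$, and so $(x\succ p)\prec y=(xy)\succ p=y\succ(x\succ p)$. The elements $x\succ p$ span the augmentation ideal, so the algebra is symmetric. The last assertion follows from \S\ref{examples} and Corollary~\ref{pointed}.
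\end{proof}

The pairs with $G=0$ give the shuffle algebras, as in \cite[\S5.2]{chapoton}. The pair $G=P=\mathbb{C}$ gives the exponential polynomials.

\subsection{Bialgebras without antipode}

In an arbitrary dendriform bialgebra, Theorem~\ref{main} describes the part that lies over a given Hopf subalgebra.

\begin{coro}
Let $W$ be a dendriform bialgebra, $H$ a Hopf subalgebra, and $W_H$ the largest subcoalgebra whose coradical lies in $H$. Then $\Prim W$ is an $H$-brace algebra, and $W_H$ is a dendriform sub-bialgebra isomorphic to $\UU_H(\Prim W)$.
\end{coro}

\begin{proof}
The coradical filtration of $W_H$ induces a coalgebra filtration of $W_HW_H$ with first term in $H$. By (F1), $W_H$ is a subalgebra. The wedge $A=\Delta^{-1}(W_H\otimes W+W\otimes W_H)$ is a subcoalgebra with coalgebra filtration $W_H\subset A$, so $A=W_H$ by (F1) and maximality. Now $A$ contains the primitive elements. By \eqref{hopfmod} it also contains $x\succ v\prec y$ for $x,y\in W_H$ and $v\in W_H^+$. Thus $(W_H,H)$ is a dendriform pair with the same primitive elements as $W$, and Theorem~\ref{main} applies.
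\end{proof}

The antipode cannot be dropped from the two theorems. Let $W$ have a basis of group-like elements $1,e$ with $e^2=e$, and put $v=e-1$. For $\alpha\in\{0,1\}$, the rules
\[
 e\succ v=\alpha v,\qquad v\prec e=(1-\alpha)v
\]
define a bimodule satisfying \eqref{leibniz} and \eqref{hopfmod}. The two resulting dendriform bialgebras are not isomorphic, since an isomorphism would fix $e$. Yet they have the same underlying bialgebra, which equals its coradical, and neither has a nonzero primitive element.

\end{document}
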